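\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\Knot}{\mathcal K}
\newcommand{\HFK}{\widehat{\mathrm{HFK}}}
\newcommand{\HF}{\widehat{\mathrm{HF}}}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cone}{Cone}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

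\begin{document}
\title{Floer exact triangles and the Markov inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which triples of rational tangles support a skein exact triangle in link Floer homology whose maps count holomorphic triangles. Apart from a condition on the cyclic order, the answer is one inequality of Markov type in the three determinants. A companion inequality classifies the untwisted surgery exact triangles in Heegaard Floer homology. The triangles come from curves on rational surfaces in characteristic two.
\end{abstract}

\section{Introduction}

Link Floer homology \cite{OS-knot,Ras} associates with a pointed link $\Knot$ in $S^3$ a finite-dimensional vector space $\HFK(\Knot)$ over $\F=\Z/2$. An orientation of the link provides a bigrading, and the graded Euler characteristic determines the Alexander polynomial. We use the version in which all markings are blocked. Without its gradings, it does not depend on the orientation.

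Exact triangles are among the main tools of the theory. For links there are the oriented skein triangle of Ozsv\'ath and Szab\'o \cite{OS-knot}, Manolescu's unoriented triangle \cite{Man}, and the triangles of Zibrowius \cite{Zib} and Eftekhary \cite{Ef}. The last two concern the tangles $(R_{-n},R_0,R_n)$ and $(R_0,R_1,R_{2n+1})$, where $R_n$ consists of $n$ half-twists. For $3$-manifolds there are the surgery triangles of \cite{OS-prop} and Nahm's rational surgery triangles \cite{Nahm}, which in general have twisted coefficients.

Eftekhary asked whether every triple of rational tangles has a skein triangle, once each group is tensored with a fixed vector space \cite[Question 1.1]{Ef}. He proposed to build such triangles from holomorphic triangle maps, and the local triangle counts have since been computed by Eftekhary and Souri \cite{ES}. We decide exactly when this construction is possible.

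Write $R_s$ for the rational tangle of slope $s\in\Q\cup\{\infty\}$, and fix distinct slopes $s_\kappa$, $\kappa\in\Z/3$. A \emph{skein triple} consists of pointed links $\Knot_\kappa$ which agree outside a ball and meet the ball in $R_{s_\kappa}$. Their common markings divide them into upper and lower bridges, and the two strands in the ball are lower bridges. Let $L_{\kappa,\kappa+1}$ be the four-pointed two-bridge link formed from $R_{s_\kappa}$ and $R_{s_{\kappa+1}}$. Given vector spaces $V_\kappa$, any elements
\[
\theta_\kappa\in\Hom(V_\kappa,V_{\kappa+1})\otimes\HFK(L_{\kappa,\kappa+1})
\]
determine holomorphic triangle maps
\begin{equation}\label{eq:main}
\begin{tikzcd}
\HFK(\Knot_0)\otimes V_0\arrow[rr,"\mathfrak f_0"]&&\HFK(\Knot_1)\otimes V_1\arrow[dl,"\mathfrak f_1"]\\
&\HFK(\Knot_2)\otimes V_2\arrow[ul,"\mathfrak f_2"]&
\end{tikzcd}
\end{equation}
We call $(V_\kappa,\theta_\kappa)$ a \emph{universal skein triangle} if the $V_\kappa$ are nonzero and finite-dimensional, and \eqref{eq:main} is exact for every skein triple.

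\begin{quest}
Which triples of slopes admit a universal skein triangle?
\end{quest}

Call $(s_0,s_1,s_2)$ \emph{positive} if it has the cyclic order of $(0,1,\infty)$. Our sign convention is that the classical skein and surgery triangles run in this order. Put $\Delta(p/q,p'/q')=|pq'-qp'|$ and write
\[
\Delta(s_{\kappa+1},s_{\kappa+2})=d\,n_\kappa,\qquad d>0,\qquad\gcd(n_0,n_1,n_2)=1.
\]
We call $n_0,n_1,n_2$ the \emph{weights} of the triple.

\begin{thm}\label{thm:skein}
A universal skein triangle exists if and only if the triple is positive and
\begin{equation}\label{eq:markov2}
n_0^2+n_1^2+n_2^2\le 2d\,n_0n_1n_2+2.
\end{equation}
In any such triangle, the dimensions of the $V_\kappa$ are proportional to the weights.
\end{thm}

The obstruction concerns maps of the above form, and makes no claim about abstract exact sequences of vector spaces. The criterion is unchanged when the maps are required to be bigraded, in the following sense.

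\begin{thm}\label{thm:graded}
Suppose that the three tangles are oriented compatibly. The triple is positive and satisfies \eqref{eq:markov2} if and only if there are nonzero bigraded spaces $V_\kappa$, finite-dimensional in each bidegree, and elements $\theta_\kappa$, such that \eqref{eq:main} is exact for every oriented skein triple and its maps have degrees $(0,0)$, $(0,0)$ and $(-1,0)$. If equality holds in \eqref{eq:markov2}, one can take $\dim V_\kappa=n_\kappa$.
\end{thm}

When the inequality is strict, our bigraded spaces are periodic. We do not know whether finite total dimension and Alexander homogeneity can then always be achieved together.

A \emph{universal surgery triangle} is defined like a universal skein triangle. Its groups are $\HF(M(s_\kappa))$, where $M$ ranges over the compact oriented $3$-manifolds with parametrized torus boundary, and lens spaces replace the two-bridge links.

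\begin{thm}\label{thm:surgery}
A universal surgery triangle exists if and only if the triple is positive and
\begin{equation}\label{eq:markov1}
n_0^2+n_1^2+n_2^2\le d\,n_0n_1n_2+2.
\end{equation}
In that case there is a finite extension $\K$ of $\F$ such that, for every $M$, there is an exact triangle with untwisted coefficients
\[
\cdots\to \mathrm{HF}^\circ(M(s_0);\K)^{n_0}\to\mathrm{HF}^\circ(M(s_1);\K)^{n_1}\to\mathrm{HF}^\circ(M(s_2);\K)^{n_2}\to\cdots
\]
in each of the hat, plus and completed minus versions.
\end{thm}

Both problems are local, and reduce to the Fukaya category of the punctured torus or of the four-punctured sphere, as in \cite{LPe1,Zib}. Dehn twists act there on exact triangles by the Vieta involutions of a Markov equation, and descent proves necessity. For existence, we realize the three curves as restrictions to a nodal cubic of exceptional objects on a rational surface. A Markov inequality then says that a certain divisor has positive square. Riemann--Roch gives a curve disjoint from the cubic, and a sheaf on that curve gives the triangle. The extra factor $2$ in \eqref{eq:markov2} is gained by a covering argument in characteristic two.

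Several of the ideas have earlier sources. The relation between exceptional collections on surfaces and curves on a torus appears in work of Auroux, Katzarkov and Orlov \cite{AKO} and of Hacking and Keating \cite{HK}. We use the augmentations of Hille and Perling \cite{HP}, and the toric models of Gross, Hacking and Keel \cite{GHK}, from whose setting the nefness argument of Lemma~\ref{lem:Y} is also taken. Rains \cite{Rains} used sheaves disjoint from an anticanonical curve to solve existence problems for difference equations. The same self-intersection number occurs in the theory of brane webs \cite{AAB}.

\section{The Local Algebra}\label{sec:local}

Throughout, $k$ is a field of characteristic two. The index $\nu$ is $1$ for surgeries and $2$ for tangles. Set
\[
m_\nu=n_0^2+n_1^2+n_2^2-\nu d\,n_0n_1n_2,
\]
so that both inequalities read $m_\nu\le2$.

The slope $p/q$ is represented by the primitive vectors $\pm(q,p)$, and we put $\langle(q,p),(q',p')\rangle=qp'-pq'$. For three distinct slopes, choose representatives $v_\kappa$ with $\sum n_\kappa v_\kappa=0$. Since the $v_\kappa$ are primitive, the weights are pairwise coprime. For a positive triple we have
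\begin{equation}\label{eq:positive}
\langle v_{\kappa+1},v_\kappa\rangle=d\,n_{\kappa+2},
\end{equation}
and for the opposite order all three signs are reversed.

\subsection{Curves on the Torus and the Pillowcase}

Let $P=\mathbb R^2\setminus\Z^2$. The quotients
\[
S_1=P/\Z^2,\qquad S_2=P/(2\Z^2\rtimes\{\pm1\})
\]
are the punctured torus and the four-punctured sphere. If $v$ represents $s$, the line $\langle v,\cdot\rangle=\frac12$ projects to a simple closed curve $\gamma_s\subset S_\nu$. Choose a Liouville form on $S_1$ which is invariant under $-1$. It induces one on $S_2$. All the $\gamma_s$ are exact, because $-1$ preserves $\gamma_s\subset S_1$ and reverses its orientation.

Grade both surfaces by the horizontal line field. Let $\cF_\nu$ be the triangulated subcategory generated by the $\gamma_s$ in the derived exact Fukaya category of $S_\nu$ over $k$ \cite{Sei}. A grading of $\gamma_s$ is a real lift of its angle. It selects a vector representing $s$, whose sign changes under the shift. By default we take the angle in $(-\pi/2,\pi/2]$. Elements of $SL_2(\Z)$ induce autoequivalences which act on slopes in the usual way. We use three known facts.

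\begin{enumerate}
\item[(F1)] For $s\ne s'$, the space $\Hom^*(\gamma_s,\gamma_{s'})$ has dimension $\nu\Delta(s,s')$. It lies in degree $0$ if $s<s'$ and in degree $1$ if $s>s'$, already at chain level. Also $\Hom^*(\gamma_s,\gamma_s)=H^*(\gamma_s)=k\oplus k\eta$, with $\deg\eta=1$.
\item[(F2)] For graded curves $A,B$, the twist $T_AB=\Cone(\Hom^*(A,B)\otimes A\to B)$ is isomorphic to the Dehn twist of $B$ along $A$ \cite[\S17j]{Sei}. If $A,B$ have vectors $v,w$, then $T_A^{\pm1}B$ has vector $w\mp\nu\langle v,w\rangle v$.
\item[(F3)] The split closure of $\cF_1$ is equivalent to the category of perfect complexes on the projective nodal cubic $E=\{y^2+xy=x^3\}$ over $k$. The curves $\gamma_0$ and $\gamma_\infty$ correspond to $\cO_E$ and $\cO_o$, where $o$ is the flex at infinity. This is due to Lekili and Perutz \cite{LPe2}; see also \cite[Theorem B]{LPo}.
\end{enumerate}

\begin{lem}\label{lem:cover}
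There is an exact functor $\Psi:\cF_1\to\cF_2$ with $\Psi(\gamma_s)=\gamma_s\oplus\gamma_s$ and $\Psi(\eta)=0$ for every $s$.
\end{lem}

\begin{proof}
The surface $P/2\Z^2$ has unramified coverings $\pi$ onto $S_1$ and $\rho$ onto $S_2$. The preimage $\pi^{-1}(\gamma_s)$ has two components. Each covers $\gamma_s\subset S_1$ twice, and $\rho$ maps each diffeomorphically onto $\gamma_s\subset S_2$.

Use Floer data pulled back by $\pi$. Since polygons lift, sending a generator to the sum of its preimages defines an $A_\infty$ functor. On $H^*(\gamma_s)$ it is the ordinary pullback. This multiplies $H^1$ by two, and so kills $\eta$.

With data pulled back by $\rho$, the assignment $x\mapsto\rho(x)$ is also an $A_\infty$ functor on the lifted curves. Indeed, a polygon with inputs $\rho(x_1),\dots,\rho(x_j)$ has a unique lift through $x_1$. That lift has inputs $x_1,\dots,x_j$, because $\rho$ is injective on each curve. The two choices of data give quasi-equivalent categories, so we may compose the functors.
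\end{proof}

\subsection{Exact Triples of Slopes}

\begin{defn}
A triple of slopes, not necessarily distinct, is \emph{$\nu$-exact over $k$} if $\cF_\nu$ contains a distinguished triangle
\begin{equation}\label{eq:local}
V_0\otimes\gamma_{s_0}\to V_1\otimes\gamma_{s_1}\to V_2\otimes\gamma_{s_2}\to V_0\otimes\gamma_{s_0}[1],
\end{equation}
where the $V_\kappa$ are finite-dimensional graded vector spaces, not all zero.
\end{defn}

This property is invariant under cyclic permutation and under $SL_2(\Z)$. We may therefore assume that three distinct slopes are finite and that $s_0$ is the smallest.

\begin{lem}\label{lem:test}
With this normalization, let $V_\kappa$ be finite-dimensional ungraded vector spaces, not all zero. Suppose that elements
\[
\theta_\kappa\in\Hom(V_\kappa,V_{\kappa+1})\otimes\Hom^*(\gamma_{s_\kappa},\gamma_{s_{\kappa+1}})
\]
induce an exact triangle on $\Hom^*(\gamma_s,-)$ for every $s$. Then:
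\begin{enumerate}
\item the triple is positive, and the $\dim V_\kappa$ are proportional to the weights;
\item $\theta_0,\theta_1$ are the first two maps of a distinguished triangle \eqref{eq:local}, with each $V_\kappa$ in degree zero;
\item a distinguished triangle with the same dimensions exists over a finite field, and the triple is $\nu$-exact over $\F$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $s_2<s_1$, so that $\theta_1$ and $\theta_2$ have degree one. For $s<s_0$ all three groups lie in degree zero. Both maps therefore act trivially, and $V_2=0$. For $s_0<s<s_1$, the map $\theta_0$ acts trivially for degree reasons. Hence $V_0=V_1=0$ as well, a contradiction.

Thus $s_0<s_1<s_2$. For $s<s_0$ the map $\theta_2$ acts trivially, and $\theta_0,\theta_1$ give a short exact sequence. Counting dimensions for two such slopes gives $\sum(\dim V_\kappa)v_\kappa=0$.

(2) Taking $s=s_0$ shows that $\theta_1\theta_0=0$. So $\theta_1$ extends to a morphism $u:\Cone(\theta_0)\to V_2\otimes\gamma_{s_2}$, and $\Hom^*(\gamma_s,u)$ is an isomorphism for $s<s_0$.

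Fix $s'<s_0$. A high power of the twist along $\gamma_{s'}$ carries each $s_\kappa$ close to $s'$. By (F2), there are thus four slopes less than $s_0$ whose curves generate a triangulated subcategory containing every $\gamma_{s_\kappa}$. This subcategory contains $\Cone(u)$ and has no nonzero morphisms to it. Hence $\Cone(u)=0$.

(3) The proof of (2) used only the equation $\theta_1\theta_0=0$ and short exactness for four slopes. These conditions define a locally closed subscheme of an affine space over $\F$. It has a $k$-point, so it has a point over a finite field. Regarding the resulting $V_\kappa$ as vector spaces over $\F$ preserves the conditions.
\end{proof}

Any triangle \eqref{eq:local} with distinct slopes satisfies the hypothesis of the lemma once the gradings of the $V_\kappa$ are forgotten. In particular, $\nu$-exactness does not depend on $k$.

\subsection{Hurwitz Moves and Descent}

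\begin{lem}\label{lem:hurwitz}
Let $s_0\ne s_1$, and let $s_0'$ be the slope of $T_{\gamma_{s_1}}^{-1}\gamma_{s_0}$. Then $(s_0,s_1,s_2)$ is $\nu$-exact if and only if $(s_1,s_0',s_2)$ is. In passing between the two, $s_0$ and $s_0'$ have the same multiplicity, and the multiplicity of $s_2$ is unchanged.
\end{lem}

\begin{proof}
The first map of \eqref{eq:local} factors as
\[
V_0\otimes\gamma_{s_0}\xrightarrow{\ \mathrm{coev}\ }V_0\otimes\Hom^*(\gamma_{s_0},\gamma_{s_1})^\vee\otimes\gamma_{s_1}\xrightarrow{\ \phi\otimes1\ }V_1\otimes\gamma_{s_1}
\]
for a linear map $\phi$. The cone of the coevaluation is a shift of $V_0\otimes\gamma_{s_0'}$. The octahedral axiom gives a distinguished triangle
\[
\Cone(\mathrm{coev})\to V_2\otimes\gamma_{s_2}\to\Cone(\phi)\otimes\gamma_{s_1}\to\Cone(\mathrm{coev})[1],
\]
which is a rotation of the required one. For the converse, factor the first map through the evaluation $\Hom^*(\gamma_{s_1},\gamma_{s_0'})\otimes\gamma_{s_1}\to\gamma_{s_0'}$ and apply the same axiom.
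\end{proof}

\begin{prop}\label{prop:descent}
A positive triple with $m_\nu>2$ is not $\nu$-exact. A positive triple with $0\le m_\nu\le2$ is $\nu$-exact over $\F$. In the latter case one can take $\dim V_\kappa=n_\kappa$ if $\nu=1$ or $m_\nu=2$.
\end{prop}

\begin{proof}
Write $m=m_\nu$ and $N=\nu d$. By (F2) and \eqref{eq:positive}, the slope $s_0'$ is represented by $v_0'=v_0+Nn_2v_1$. With $n_1'=Nn_0n_2-n_1$, we have
\[
n_1'(-v_1)+n_0v_0'+n_2v_2=0,\qquad\langle v_0',-v_1\rangle=dn_2.
\]
The numbers $n_1,n_1'$ are the roots of
\[
Q(t)=t^2-Nn_0n_2\,t+n_0^2+n_2^2-m.
\]
If $n_1'>0$, the triple $(s_1,s_0',s_2)$ is positive, with weights $(n_1',n_0,n_2)$ and the same $d$ and $m$. Rotate so that $n_1$ is a largest weight. By Lemma~\ref{lem:hurwitz} and induction on the sum of the weights, we may assume that $0<n_1'<n_1$ fails. Three cases remain.

\emph{Case $n_1'<0$.} Then $Q(0)<0$, so $m>2$. The new triple has distinct slopes and is not positive. By Lemma~\ref{lem:test} it is not exact.

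\emph{Case $n_1'=0$.} Then $s_0'=s_2$, $n_0=n_2=1$ and $m=2$. The identity of $\gamma_{s_2}$ makes the new triple exact, with multiplicities $(0,1,1)$.

\emph{Case $n_1'\ge n_1$.} Let $a\ge b$ be the numbers $n_0,n_2$. From $Nab=n_1+n_1'\ge2a$ we get $Nb\ge2$. From $Q(a)\ge0$ we get
\[
m\le(2-Nb)a^2+b^2.
\]
If $Nb=2$, then $n_1=a$. Coprimality forces all weights to be $1$, so $N=2$ and $m=1$. Three primitive vectors with sum zero are distinct modulo two, so $d$ is odd. Hence $\nu=2$ and $d=1$. This triple is $1$-exact by the previous case, and is therefore $2$-exact by Lemma~\ref{lem:cover}.

If $Nb\ge3$, then $m\le0$. Equality requires $Nb=3$ and $n_1=a=b=1$, so that $\nu=1$ and $d=3$. One further move and a rotation give the weights $(1,2,1)$. We can then arrange that
\[
v_0=(1,0),\qquad v_1=-(j,3),\qquad v_2=(2j-1,6).
\]
Primitivity gives $j\equiv1\pmod3$, and a shear makes $j=1$. Under (F3), the required triangle is the Koszul sequence
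\[
0\to\cO_E\to\cO_E(3o)^{2}\to\cO_E(6o)\to0
\]
of two linear forms over $\F$ whose common zero is not on $E$.
\end{proof}

\begin{rmk}\label{rmk:infinite}
The obstructions also hold for infinite-dimensional $V_\kappa$. One uses twisted complexes of finite length with arbitrary multiplicity spaces. The proofs of positivity, of Lemma~\ref{lem:test}(2) and of Lemma~\ref{lem:hurwitz} involve no dimension count.
\end{rmk}

\section{Heegaard Quadruples and Universal Triangles}

A skein triple, or a triple of Dehn fillings, has a Heegaard quadruple $(\Sigma,\bal,\bbe_0,\bbe_1,\bbe_2)$ of the following form.
\begin{itemize}
\item The surface $\Sigma$ contains a compact copy $S$ of $S_\nu$, and each component of $\partial S$ passes through a marking.
\item We have $\bbe_\kappa=\{\gamma_{s_\kappa}\}\cup\bbe_\kappa'$, where the $\bbe_\kappa'$ are small Hamiltonian translates of one system of curves outside $S$.
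\end{itemize}
To obtain it, enlarge the ball or the filling solid torus to a Heegaard handlebody, attaching all tunnels along discs disjoint from $S$. We perturb the curves into general position, and wind $\bal$ to make the diagram and its small translates weakly admissible.

We have $\widehat{CF}(\bbe_\kappa,\bbe_{\kappa+1})=\Hom^*(\gamma_{s_\kappa},\gamma_{s_{\kappa+1}})\otimes\widehat{CF}(\bbe_\kappa',\bbe_{\kappa+1}')$. The first factor is the Floer homology of the two-bridge link or lens space. The second has zero differential and a top generator $\Theta$. The map $\mathfrak f_\kappa$ of the introduction is the triangle map with second input $\theta_\kappa\otimes\Theta$, and a universal triangle is required to be exact in every such diagram.

\begin{prop}\label{prop:transfer}
Three distinct slopes admit a universal surgery triangle if and only if they are $1$-exact. They admit a universal skein triangle if and only if they are $2$-exact.
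\end{prop}

\begin{proof}
Take the exterior to be a solid torus or a rational tangle of slope $s$. The groups are then $\Hom^*(\gamma_s,\gamma_{s_\kappa})$, and the triangle maps are compositions in $\cF_\nu$. So a universal triangle satisfies the hypothesis of Lemma~\ref{lem:test}, and the triple is $\nu$-exact.

The converse follows the scheme of \cite[\S4]{OS-double}. Take a distinguished triangle $(\theta_0,\theta_1,\theta_2)$ over $\F$ as in Lemma~\ref{lem:test}(2). Consecutive maps compose to zero, and the Massey product of three consecutive maps contains the identity. By (F1), the groups containing the possible null-homotopies vanish. Writing inputs in the order in which they are applied, we obtain
\begin{equation}\label{eq:mu}
\mu_2(\theta_\kappa,\theta_{\kappa+1})=0,\qquad\mu_3(\theta_\kappa,\theta_{\kappa+1},\theta_{\kappa+2})=\mathrm{id}_{V_\kappa}\otimes1.
\end{equation}
As usual, the last curve in a rectangle is a small translate of the first.

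We claim that the same equations hold for the elements $\theta_\kappa\otimes\Theta$, with $1\otimes\Theta$ in place of $1$. A polygon on the $\beta$-curves which avoids the markings has multiplicity zero along $\partial S$. It is therefore a pair of polygons, one inside $S$ and one outside, whose sources have the same conformal structure. The claim for triangles follows from $\mu_2(\Theta,\Theta)=\Theta$.

For a rigid rectangle, the two Maslov indices add up to $-1$. The inner index is at least $-1$. The outer index is $\mathrm{gr}(\Theta)-\mathrm{gr}(\Theta')\ge0$, where $\Theta'$ is the outer output. So the inner rectangle is rigid and $\Theta'=\Theta$. The number of outer rectangles with a prescribed generic conformal structure is odd, as one sees by degenerating the source into two triangles. This proves the claim.

Let $f_\kappa$ be the chain-level triangle maps. By the polygon relations, the rectangle map $H_\kappa$ is a null-homotopy of $f_{\kappa+1}f_\kappa$. Moreover, $f_{\kappa+2}H_\kappa+H_{\kappa+1}f_\kappa$ is homotopic to the triangle map of $1\otimes\Theta$, which is a quasi-isomorphism. By the triangle detection lemma \cite[Lemma 4.2]{OS-double}, the maps
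\begin{equation}\label{eq:cone}
(H_\kappa,f_{\kappa+1}):\Cone(f_\kappa)\to\widehat{CF}(\bal,\bbe_{\kappa+2})\otimes V_{\kappa+2}
\end{equation}
are quasi-isomorphisms. Hence the $\mathfrak f_\kappa$ form an exact triangle.
\end{proof}

\section{Exact Triangles from Rational Surfaces}

It remains to treat positive triples with $m_\nu<0$. Fix such a triple, and let $k$ be the algebraic closure of $\F(t)$. The group $k^*$ is divisible and contains a free abelian group of infinite rank.

\subsection{Curves with Local Systems}

A \emph{brane} is a graded curve $\gamma_s\subset S_1$ with a local system of rank one. Its \emph{class} is $[A]=(v,\lambda)\in\Z^2\times k^*$, where $v$ is the vector selected by the grading and $\lambda$ is the holonomy in the direction $v$. We write this group additively, and write $\langle A,B\rangle$ for the pairing of the underlying vectors.

\begin{lem}\label{lem:branes}
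\leavevmode
\begin{enumerate}
\item If $A,B$ are branes, then $T_A^{\pm1}B$ is a brane of class $[B]\mp\langle A,B\rangle[A]$.
\item Every brane lies in the split closure of $\cF_1$. Under \textup{(F3)}, the curve $\gamma_\infty$ with holonomy $\lambda$ corresponds to $\cO_{p_\lambda}$ for a smooth point $p_\lambda\in E$, and $p_1=o$.
\item The line bundle $\cO_E(\sum a_jp_{\lambda_j})$ is a brane of class $\big((1,\sum a_j),\prod\lambda_j^{a_j}\big)$. It is trivial exactly when this class is $((1,0),1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A character $\xi:\Z^2\to k^*$ is a local system on $S_1$. Tensoring with it is an autoequivalence, and acts on classes by the group automorphism $(v,\lambda)\mapsto(v,\lambda\xi(v))$. If $A$ and $B$ have different slopes, some character makes both holonomies trivial, and (F2) applies. If they have the same slope, then either $\Hom^*(A,B)=0$ or $B$ is a shift of $A$. In both cases $T_AB\cong B$.

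(2) The proof of (1) shows that the underlying graded curve of $T_AB$ does not depend on the holonomies. The boundary twist $(T_{\gamma_0}T_{\gamma_\infty})^6$ shifts the grading of every curve by two. It therefore sends each brane $B$ to $B[2]$. By \cite[Corollary 5.8]{Sei}, $B$ is split-generated by $\gamma_0$ and $\gamma_\infty$.

Let $A$ be $\gamma_\infty$ with holonomy $\lambda$. For every $j\in\Z$, the space $\Hom^*(\cO_E(jo),A)=\Hom^*(\gamma_j,A)$ is one-dimensional and lies in degree zero. Taking $j\ll0$ shows that $A$ is a sheaf of length one. Being perfect, it is supported at a smooth point.

(3) For a line bundle $L$ and a smooth point $p$, we have $T_{\cO_p}L=L(p)$. Now apply (1), and note that a brane is determined by its class up to an even shift.
\end{proof}

\subsection{Two Surfaces and Three Lemmas}

Use $SL_2(\Z)$ to arrange that $v_2=(0,1)$. Start with the fan of $\mathbb P^2$ with rays $(0,1),(-1,1),(1,-2)$. Repeatedly insert the sum of two adjacent rays until $v_0$ and $v_1$ appear. List the resulting rays counterclockwise as $u_0=v_2,u_1,\dots,u_{r-1}$, and put $u_r=u_0$. By \eqref{eq:positive},
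\[
v_\kappa=u_{i_\kappa}\qquad\text{with}\qquad0=i_2<i_1<i_0.
\]
The toric surface $\bar Y$ of this fan is obtained from $\mathbb P^2$ by blowing up corners of the boundary. Let $\bar D_i$ be the boundary divisor of $u_i$.

For $\kappa=0,1,2$ in turn, blow up $\nu$ distinct points of $\bar D_{i_\kappa}$ which are not corners. Call the result $Y$. Denote these exceptional classes by $e_\kappa$ if $\nu=1$, and by $e_\kappa,e_\kappa'$ if $\nu=2$. Let $\epsilon_\kappa$ be the sum of the $\nu$ classes. Let $D_i$ be the strict transform of $\bar D_i$, and $H$ the pullback of a line. Then $-K_Y=\sum D_i$.

Since $\sum n_\kappa v_\kappa=0$, there is a lattice triangle with inner normals $v_\kappa$ and sides of lattice lengths $\nu n_\kappa$. It defines a nef class $\bar D$ on $\bar Y$. The square of $\bar D$ is twice the area of the triangle, namely $\nu^2d\,n_0n_1n_2$. Its degree is $\nu n_\kappa$ on $\bar D_{i_\kappa}$ and zero on the other $\bar D_i$. Put
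\[
D=\bar D-\sum_\kappa n_\kappa\epsilon_\kappa.
\]
Then
\begin{equation}\label{eq:square}
D\cdot D_i=0\quad\text{for all }i,\qquad D^2=-\nu m_\nu>0.
\end{equation}
Let $\Lambda\subset\Pic(Y)_\Q$ be spanned by $D$, together with the three classes $e_\kappa-e_\kappa'$ when $\nu=2$. These generators are mutually orthogonal.

\begin{lem}\label{lem:Y}
The orthogonal complement of the $D_i$ is $\Lambda$. Moreover $H\cdot D>0$, and $D$ is nef on $Y$.
\end{lem}

\begin{proof}
Clearly $\Lambda$ is orthogonal to the $D_i$. Conversely, let $G$ be orthogonal to them, and let $\bar G$ be its pushforward to $\bar Y$. The numbers $\bar G\cdot\bar D_i$ vanish unless $i=i_\kappa$ for some $\kappa$, and they satisfy $\sum(\bar G\cdot\bar D_i)u_i=0$. So $\bar G$ is a multiple of $\bar D$. After subtracting a multiple of $D$, the class $G$ is a combination of the last $3\nu$ exceptional classes which is orthogonal to each $\epsilon_\kappa$. Thus $G\in\Lambda$.

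Both $H$ and $\bar D$ are nef with positive square, so $H\cdot D=H\cdot\bar D>0$. By \eqref{eq:square} and the Hodge index theorem, the span of the $D_i$ is negative definite. Hence there is a rational combination $Z$ of the $D_i$ with $H+Z\in\Lambda$. This class is orthogonal to the $e_\kappa-e_\kappa'$, so $H+Z=aD$. Pairing with $D$ gives $a>0$.

Write $Z=Z_+-Z_-$, with $Z_\pm$ effective and without common components. Then
\[
0=aD\cdot Z_-=H\cdot Z_-+Z_+\cdot Z_--Z_-^2.
\]
Each of the three terms on the right is nonnegative. So $Z_-^2=0$, the class of $Z_-$ vanishes, and $aD=H+Z_+$. This class has degree zero on each $D_i$ and nonnegative degree on every other curve.
\end{proof}

Choose a homomorphism $\varphi:\Pic(Y)\to k^*$ whose kernel is exactly $\Pic(Y)\cap(\Q H+\Lambda)$. Its image is torsion-free. We build a second surface $X$ from the pair $(\mathbb P^2,E)$. For each blow-up used to construct $Y$, in the same order, blow up the point $p_{\varphi(e)}$ on the current strict transform of $E$, where $e$ is the total exceptional class of that blow-up in $Y$. Infinitely near points are allowed.

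The strict transform of $E$ in $X$ is anticanonical and isomorphic to $E$, and we keep the same name for it. Matching $H$ and the total exceptional classes identifies $\Pic(X)$ with $\Pic(Y)$. This identification preserves the intersection form and the canonical class $K$.

By Lemma~\ref{lem:branes}, a line bundle $L$ on $X$ restricts to a brane of class $((1,L\cdot E),\varphi(L))$. Since $H\cdot E=3$ and $\Lambda\cdot E=0$, we get
\begin{equation}\label{eq:period}
L|_E\cong\cO_E\quad\Longleftrightarrow\quad L\in\Lambda.
\end{equation}
In what follows, restrictions and pullbacks are derived. An exceptional collection has no morphisms from later objects to earlier ones.

\begin{lem}\label{lem:collection}
The category $D^b(X)$ has a full exceptional collection $(\cB_0,\cB_1,\cB_2,\cL_1,\dots,\cL_r)$ with the following properties.
\begin{enumerate}
\item The $\cL_i$ are line bundles, with $\cL_{i+1}-\cL_i=D_i$ in $\Pic(X)$ for $1\le i<r$.
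\item Each $\cB_\kappa$ is a sequence of $\nu$ objects, which all restrict on $E$ to one brane $A_\kappa$ with vector $v_\kappa$. Its holonomy $\lambda_\kappa$ is the value of $\varphi\circ c_1$ on each of these objects.
\item The objects of $\cB_2$ are the pullbacks of the structure sheaves of the last $\nu$ exceptional curves.
\end{enumerate}
\end{lem}

\begin{proof}
We follow the blow-ups. By Orlov's theorem \cite{Orl}, the pullback of a full exceptional collection, followed by the structure sheaf $\cO_e$ of the new exceptional curve, is a full exceptional collection. For a pulled-back line bundle $\cL$, consider the sequence $0\to\cL(-e)\to\cL\to\cO_e\to0$. It shows that the two mutations of $(\cL,\cO_e)$ are, up to shift,
\begin{equation}\label{eq:mutations}
(\cO_e,\cL(-e))\qquad\text{and}\qquad(\cL(-e),\cL).
\end{equation}

\emph{The corner blow-ups.} Put $u=(0,1)$ and $\tau_w(v)=v-\langle w,v\rangle w$. For a collection of line bundles, set $l_i=(1,\cL_i\cdot E)$ and $\Phi_i=\tau_{l_1}\cdots\tau_{l_i}$. At each stage we maintain property (1) for the current fan, together with
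\begin{equation}\label{eq:rays}
\Phi_i(u)=u_i\qquad(0\le i\le r).
\end{equation}
On $\mathbb P^2$ take $(\cO,\cO(1),\cO(2))$. The vectors $\Phi_i(u)$ are $(0,1),(-1,1),(1,-2),(0,1)$, as required.

When the ray $u_{i-1}+u_i$ is inserted, use \eqref{eq:mutations} to pass to
\[
(\cL_1,\dots,\cL_{i-1},\ \cL_i(-e),\ \cL_i,\ \cL_{i+1}(-e),\dots,\cL_r(-e)).
\]
The affected differences become $D_{i-1}-e$, $e$ and $D_i-e$, which are the new boundary classes. The new vector in \eqref{eq:rays} is
\[
\Phi_{i-1}\tau_{l_i-u}(u)=\Phi_{i-1}(2u-l_i)=u_{i-1}+u_i.
\]
For $l=(1,*)$ we have $\tau_{l-u}=\tau_u^{-1}\tau_l\tau_u$, and the braid relation gives $\tau_{l-u}\tau_l=\tau_l\tau_u$. So the later products are $\Phi_j\tau_u$ for $j\ge i$. These send $u$ to $u_j$, and \eqref{eq:rays} persists.

\emph{The remaining blow-ups.} Consider one associated with $\bar D_i$, where $i=i_\kappa$. Use the first mutation in \eqref{eq:mutations} to place $\cO_e$ just before the $(i+1)$-st line bundle. This twists $\cL_j$ by $-e$ for $j>i$, and so preserves (1). Then mutate $\cO_e$ to the left through $\cL_i,\dots,\cL_1$, leaving these bundles unchanged. Append the resulting object to $\cB_\kappa$. For $\kappa=2$ no left mutation occurs, which proves (3).

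If $(\mathcal G,\mathcal G')$ is an exceptional pair, Serre duality gives $\Hom^*(\mathcal G,\mathcal G'(-E))=0$. Restriction therefore identifies $\Hom^*(\mathcal G,\mathcal G')$ with $\Hom^*(\mathcal G|_E,\mathcal G'|_E)$, and turns left mutation into the twist by $\mathcal G|_E$. So the new object restricts to
\[
T_{\cL_1|_E}\cdots T_{\cL_i|_E}\,\cO_{p_{\varphi(e)}}.
\]
Since $i_0>i_1>i_2$, the bundles $\cL_1,\dots,\cL_i$ have only been pulled back since the corner blow-ups. By Lemma~\ref{lem:branes} and \eqref{eq:rays}, the restriction is a brane with vector $v_\kappa$. Its holonomy equals $\varphi\circ c_1$, because this holds for line bundles and for $\cO_e$, and both sides obey the same rule under mutation. When $\nu=2$ the two branes agree, because $\varphi(e_\kappa)=\varphi(e_\kappa')$.
\end{proof}

\begin{lem}\label{lem:curve}
There is an integral curve $C\subset X$, disjoint from $E$, whose class lies in $\Lambda$ and has positive coefficient of $D$.
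\end{lem}

\begin{proof}
On either surface, a class $G$ with $G\cdot H\ge0$ and $G^2-K\cdot G\ge0$ is effective. Indeed, $(K-G)\cdot H<0$ gives $h^2(G)=0$, and Riemann--Roch gives $\chi(G)\ge1$. In particular $D$ is effective on $X$.

We show that $D$ is nef on $X$. We have $D\cdot E=0$. Let $\Gamma\ne E$ be an integral curve. If $\Gamma\cdot E>0$, adjunction gives
\[
\Gamma^2-K\cdot\Gamma=2p_a(\Gamma)-2+2\,\Gamma\cdot E\ge0.
\]
The class of $\Gamma$ is then effective on $Y$, and Lemma~\ref{lem:Y} gives $D\cdot\Gamma\ge0$. If $\Gamma\cdot E=0$, then $\Gamma$ is disjoint from $E$, and its class lies in $\Lambda$ by \eqref{eq:period}. Its coefficient of $D$ is $(H\cdot\Gamma)/(H\cdot D)\ge0$, so again $D\cdot\Gamma\ge0$.

An effective nef divisor of positive square is numerically connected, and hence $h^0(\cO_D)=1$ \cite{Ram}. Both statements hold in every characteristic. Since $H^1(\cO_X)=0$, it follows that $H^1(X,-D)=0$. By Serre duality, $H^1(X,D-E)=0$.

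By \eqref{eq:period}, $\cO(D)|_E$ is trivial, and its constant section now extends to $X$. The zero divisor of the extension is disjoint from $E$, so all its components lie in $\Lambda$. Their sum, with multiplicities, is $D$. One of them therefore has positive coefficient of $D$.
\end{proof}

\subsection{The Existence Theorem}

\begin{thm}\label{thm:existence}
Every positive triple with $m_\nu<0$ is $\nu$-exact. For $\nu=1$, one can take $\dim V_\kappa=n_\kappa$ over a finite field.
\end{thm}

\begin{proof}
Let $\iota:\widetilde C\to X$ be the normalization of the curve in Lemma~\ref{lem:curve}. Since $C\cdot D_i=0$, all the bundles $\iota^*\cL_i$ have the same degree. Finitely many translates of the theta divisor do not cover the Jacobian of $\widetilde C$. So there is a line bundle $\mathcal N$ with
\[
H^*(\widetilde C,\mathcal N\otimes\iota^*\cL_i^{-1})=0\qquad\text{for all }i.
\]
The sheaf $G=\iota_*\mathcal N$ satisfies $\Hom^*(\cL_i,G)=0$ for all $i$. Hence it lies in the subcategory generated by $\cB_0,\cB_1,\cB_2$. There are distinguished triangles
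\[
G_2\to G\to G'\to G_2[1],\qquad G_1\to G'\to G_0\to G_1[1],
\]
with $G_\kappa$ in the subcategory generated by $\cB_\kappa$. Since $C$ misses $E$, we have $G|_E=0$. Restriction therefore gives a distinguished triangle
\begin{equation}\label{eq:restricted}
G_0|_E[-1]\to G_1|_E\to G_2|_E[1]\to G_0|_E.
\end{equation}

We first remove the holonomies. Express the class of $G_\kappa$ in $K_0(X)$ through the objects of $\cB_\kappa$, and let $N_\kappa$ be the sum of the coefficients. The Euler pairing of two objects of rank zero is minus the product of their first Chern classes. The objects of $\cB_2$ are thus orthonormal for this pairing, and they have no morphisms to $G'$. Consequently
\[
N_2=-\epsilon_2\cdot C=-a\nu n_2\ne0,
\]
where $a>0$ is the coefficient of $D$ in $C$.

Apply the homomorphism $\big((\mathrm{rank},\,c_1\cdot E),\varphi\circ c_1\big)$ to the equation $[G]=\sum[G_\kappa]$. This gives $\sum N_\kappa[A_\kappa]=0$. Hence $(N_0,N_1,N_2)$ is a nonzero integer multiple of $(n_0,n_1,n_2)$. Since the image of $\varphi$ is torsion-free, we conclude that
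\[
\lambda_0^{n_0}\lambda_1^{n_1}\lambda_2^{n_2}=1.
\]
So $v_\kappa\mapsto\lambda_\kappa^{-1}$ defines a character of the lattice spanned by the $v_\kappa$, and it extends to $\Z^2$. After tensoring \eqref{eq:restricted} with this character, we may assume that each $A_\kappa$ is a shift of $\gamma_{s_\kappa}$.

If $\nu=1$, each $G_\kappa$ is a sum of shifts of one exceptional object. Then \eqref{eq:restricted} has the form \eqref{eq:local}, with $V_2$ a shift of $\Hom^*(\cO_{e_2},G)$. The sheaves $\cO_{e_2}$ and $G$ are pure of dimension one, and their supports have no common component. So this space lies in degree one, and has dimension $an_2$. The class $D$ is primitive, so $a$ is a positive integer. The other components of the divisor in Lemma~\ref{lem:curve} have nonnegative coefficients, so $a\le1$. Thus $\dim V_2=n_2$, and Lemma~\ref{lem:test} completes this case.

If $\nu=2$, the object $G_\kappa|_E$ is the cone of a morphism
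\[
\phi\otimes1+\psi\otimes\eta:\ W\otimes\gamma_{s_\kappa}\to W'\otimes\gamma_{s_\kappa}
\]
in $\cF_1$, for some graded vector spaces $W,W'$ and linear maps $\phi,\psi$. The functor $\Psi$ of Lemma~\ref{lem:cover} kills the second summand. Therefore
\[
\Psi(G_\kappa|_E)\cong\Cone(\phi)\otimes(\gamma_{s_\kappa}\oplus\gamma_{s_\kappa}).
\]
Applying $\Psi$ to \eqref{eq:restricted} gives a triangle of the form \eqref{eq:local} in $\cF_2$. It is nonzero, because for $\kappa=2$ the Euler characteristic of $\Cone(\phi)$ is $\pm N_2$.
\end{proof}

By Lemma~\ref{lem:test}, Proposition~\ref{prop:descent} and Theorem~\ref{thm:existence}, three distinct slopes are $\nu$-exact exactly when they are positive and $m_\nu\le2$. Proposition~\ref{prop:transfer} now proves Theorem~\ref{thm:skein} and the hat case of Theorem~\ref{thm:surgery}.

\section{Refinements and Families of Triangles}

\subsection{Bigradings}

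\begin{proof}[Proof of Theorem~\ref{thm:graded}]
For necessity, use Remark~\ref{rmk:infinite}. Only compatibly oriented test slopes are needed in Lemma~\ref{lem:test}. Indeed, they include $s_0$, they are dense, and they are preserved by Dehn twists in $S_2$.

For sufficiency, let $M_{\mathsf w}$ and $M_{\mathsf z}$ be the Maslov gradings of the two sets of markings. Use the bigrading $(M,A)=(M_{\mathsf w},(M_{\mathsf w}-M_{\mathsf z})/2)$, which differs from the usual one by a shift common to the three links. Triangle maps add bidegrees, and rectangle maps add a further $(1,0)$. Two-bridge links are thin, so $M-A$ is constant on $\HFK(L_{\kappa,\kappa+1})$; see \cite[\S2.4]{ES}.

Take a solution of \eqref{eq:mu}, and decompose $\theta_\kappa=\sum_a\theta_\kappa^a$ by Alexander degree. By the second equation in \eqref{eq:mu}, there are degrees $a_\kappa$ occurring in $\theta_\kappa$ with $a_0+a_1+a_2=0$. Make the replacements
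\[
V_\kappa\rightsquigarrow V_\kappa\otimes\F[t^{\pm1}],\qquad\theta_\kappa\rightsquigarrow\sum_a\theta_\kappa^a\,t^{a_\kappa-a},\qquad\deg t=(1,1).
\]
The equations \eqref{eq:mu} hold in each Alexander degree separately, so they persist. The proof of Proposition~\ref{prop:transfer} gives an exact triangle with homogeneous maps. Their degrees add up to $(-1,0)$ by \eqref{eq:mu}, and shifts of the $V_\kappa$ give the stated degrees.

If $m_2=2$, Proposition~\ref{prop:descent} builds the triangle from an identity map by Hurwitz moves. All curves involved are compatibly oriented. The moves can be carried out with Alexander-graded twisted complexes. Evaluation is homogeneous, and the isomorphism in (F2) is homogeneous because it spans a one-dimensional $\Hom^0$. The resulting triangle is already homogeneous, with $\dim V_\kappa=n_\kappa$.
\end{proof}

\subsection{The Minus and Plus Versions}

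Let $R=\K[[U]]$, and count polygons on the closed torus with weight $U$ at the puncture. The resulting relative Fukaya category embeds fully faithfully in the category of perfect complexes on the Tate curve over $R$, extending (F3) \cite{LPe2}, \cite[Theorem A]{LPo}. The triangle for three slopes at pairwise distance one remains exact in it \cite[Theorem 1]{LPe1}. Induction on the Farey tessellation shows that, for $q>0$, the curve $\gamma_{p/q}$ corresponds to a vector bundle of rank $q$ and determinant $\cO(p\cdot o)$.

\begin{proof}[End of the proof of Theorem~\ref{thm:surgery}]
Arrange that $s_0<s_1<s_2<\infty$. Let $\mathcal E_\kappa$ be the bundle on the Tate curve corresponding to $\gamma_{s_\kappa}^{\oplus n_\kappa}$, and let $E_\kappa$ be its reduction modulo $U$. The hat case provides a finite field $\K$ and an exact sequence
\[
0\to E_0\xrightarrow{f}E_1\xrightarrow{g}E_2\to0.
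\]
Let $h\in\Ext^1(E_2,E_0)$ be its class.

Every endomorphism of this sequence is scalar. To see this, extend scalars and subtract an eigenvalue. Since $\Hom(E_2,E_0)=0$, the snake lemma shows that the kernels form a nonzero exact sequence of the same type. Its multiplicities are proportional to the coprime numbers $n_\kappa$ and do not exceed them. So it is the whole sequence.

It follows that the map
\[
\Hom(E_1,E_2)\to\Ext^1(E_0,E_0),\qquad\dot g\mapsto h\dot gf,
\]
is onto the trace-free part. Indeed, by Serre duality the annihilator of its image consists of the endomorphisms $\alpha$ of $E_0$ with $f\alpha h=0$. These are the endomorphisms which extend to the sequence, namely the scalars.

Suppose that $f,g$ have been lifted modulo $U^j$ with composite zero. By (F1) they lift modulo $U^{j+1}$, and the composite of the lifts is $U^j\xi$ for some $\xi\in\Hom(E_0,E_2)$. The kernel of the lift of $g$ is a deformation of $\mathcal E_0/U^j$, which differs from $\mathcal E_0/U^{j+1}$ by the class $h\xi$.

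These two deformations have isomorphic determinants, since $\det\mathcal E_1\cong\det\mathcal E_0\otimes\det\mathcal E_2$. The isomorphism can be taken to be the identity modulo $U^j$, because automorphisms of a line bundle are units of $R/U^j$, and these lift. Hence $h\xi$ is trace-free, and $h\xi=h\dot gf$ for some $\dot g$. Then $\xi=\dot gf+g\dot f$ for some $\dot f$. Correcting the lifts by $U^j\dot f$ and $U^j\dot g$ makes their composite zero.

In the limit we obtain lifts over $R$ with $\mu_2(f,g)=0$. In a surgery quadruple, stretch the neck along $\partial S$. The usual connected sum formula for triangles gives $\mu_2(f\otimes\Theta,g\otimes\Theta)=\mu_2(f,g)\otimes\Theta=0$ in the minus theory; see \cite[\S4]{OS-double} and \cite[\S3.4 and Appendix B]{Nahm}.

Thus \eqref{eq:cone}, for $\kappa=0$, lifts to a chain map between finitely generated free complexes over $R$. It is a quasi-isomorphism modulo $U$, and hence a homotopy equivalence. This gives the minus triangle. Tensoring with $R[U^{-1}]/R$ gives the plus triangle.
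\end{proof}

\subsection{Some Families}

\emph{Two tangles at distance one.} For a positive triple $(0,1,p/q)$ with $q\ge0$, we have $d=1$ and weights $(|p-q|,|p|,1)$. So $m_2=q^2+1$, and a universal skein triangle exists exactly when $q\le1$. The construction of \cite{Ef} for $(R_0,R_1,R)$ therefore cannot be extended to any finite nonintegral slope. For $R=R_{2n+1}$, Theorem~\ref{thm:graded} gives a bigraded triangle with the multiplicities $(2n,2n+1,1)$ found there.

\emph{Tangles far apart.} Let $a\ge b\ge c\ge2$ be the three determinants, and suppose that $a\le bc$. Then
\[
2abc-a^2\ge2b^2c-b^2>b^2+c^2,
\]
so $m_2<0$. Every such positive triple has a universal skein triangle.

\emph{Surgeries.} The slopes $(n-j,n,n+j)$, with $j\ge1$, have weights $(1,2,1)$ and $d=j$. They admit a universal surgery triangle exactly when $j\ge2$. The slopes $(-1,\frac12,2)$ have weights $(1,1,1)$ and $d=3$, so Proposition~\ref{prop:descent} applies over $\F$. For every framed knot $J$ in a closed oriented $3$-manifold $W$, we obtain an exact triangle
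\[
\cdots\to\mathrm{HF}^\circ(W_{-1}(J))\to\mathrm{HF}^\circ(W_{1/2}(J))\to\mathrm{HF}^\circ(W_{2}(J))\to\cdots.
\]
Hurwitz moves turn it into a surgery triangle with multiplicities $(n_0,n_1,n_2)$, up to order, for every positive solution of Markov's equation $n_0^2+n_1^2+n_2^2=3n_0n_1n_2$.

\end{document}
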